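# Exact toric periods of supercuspidal newvectors, and depth zero test vectors over every local field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vatsal found explicit test vectors for the unramified torus in depth zero supercuspidal representations of $GL_2(\mathbb Q_p)$, $p$ odd. We solve this problem over every non-archimedean local field. For odd residue characteristic and trivial central character, we also compute the toric period of the newvector exactly, in every depth. When the residue field is prime we determine all cases in which it vanishes. As applications we prove a conjecture of Anandavardhanan and Jana, and we give one translate of the newvector that is a test vector for the trivial character in all supercuspidals of conductor two.

## 1. Introduction

Let $F$ be a non-archimedean local field with integers $\mathcal O$, maximal ideal $\mathfrak p=\varpi\mathcal O$ and residue field $k$ of order $q=p^f$. Let $K/F$ be the unramified quadratic extension, with residue field $k_K$, conjugation $\sigma$ and norm $\mathrm N$. Embed $\mathcal O_K$ in $M_2(\mathcal O)$. For odd $p$ write $K=F(\delta)$, where $\delta^2=\xi$ is a non-square unit. The *standard embedding* is $x+y\delta\mapsto\begin{pmatrix}x&y\\ \xi y&x\end{pmatrix}$.

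Let $\Pi$ be a unitary supercuspidal representation of $GL_2(F)$, and let $\chi$ be a character of $K^\times$ extending its central character. For a unit vector $v$ put
$$P(v,\chi)=\int_{K^\times/F^\times}\bar\chi(t)\langle\Pi(t)v,v\rangle\,dt\qquad(\text{total volume }1).$$
This is the squared length of the $\chi$-component of $v$. So $v$ is a test vector for $\mathrm{Hom}_{K^\times}(\Pi,\chi)$ exactly when $P(v,\chi)\ne0$.

If $\Pi$ has depth zero, it contains the inflation of a cuspidal representation $\rho$ of $GL_2(k)$, attached to a character $\nu\neq\nu^q$ of $k_K^\times$. We recall two facts [PS].

- The restriction of $\rho$ to $k_K^\times$ is the sum of the characters that agree with $\nu$ on $k^\times$, other than $\nu$ and $\nu^q$.
- Its restriction to $\{\mathrm{diag}(x,1)\}$ contains each character $\mu$ of $k^\times$ once. A unit eigenvector $v_\mu$ is a diagonal translate of the newvector of a twist of $\Pi$.

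### Previous results

**Depth zero.** For $F=\mathbb Q_p$, $p$ odd, and the standard embedding, Vatsal [V] gives for each $\chi$ in $\rho$ an explicit test vector $v_\mu$. For trivial central character he shows that $v_1$ fails if $\chi\nu(\delta)=1$, and works if $\chi\nu(\delta)=-1$ and $\chi$ has "Type 2", a condition coming from reduction mod $p$. He leaves open general $q$, the necessity of his conditions in characteristic zero, and the behaviour of diagonal translates of the newvector in positive depth.

Anandavardhanan and Jana [AJ] treat $\chi=\mu=1$ for odd $q$. They compute the period modulo $p$, and they conjecture that for odd $f$ the sign is the only obstruction. Anandavardhanan [A1] shows for $f\ge2$ that some translate of $v_1$ works for $\chi=1$ and all $\nu$ at once. The case $q=p$ is left open there; see also [A2].

**Positive depth.** Let $\Pi$ have conductor $2n$, and write $c(\chi)$ for the conductor exponent of $\chi$. For $c(\chi)>n$, diagonal translates of the newvector are test vectors ([FMP]; see [HSY, §1.1] for this range). For $c(\chi)<n$, Hu [Hu] finds test vectors among twisted newvectors. Hu and Nelson [HN] reach $c(\chi)=n$ using minimal vectors instead. Periods of newvectors are computed in [HSY] in certain cases with $K$ ramified, and in [BHKO] for $F=\mathbb Q_p$, $\chi=1$, $n\ge2$.

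### New results

Fix a prime $\mathfrak P\mid p$ of $\overline{\mathbb Q}\subset\mathbb C$ and a corresponding Teichmüller character $\tau$ of $k_K^\times$. In depth zero we may replace $\nu$ by $\nu^q$ and assume $\nu=\tau^{a+qb}$ with $0\le b<a\le q-1$. The characters in $\rho$ are $\chi=\nu\tau^{(q-1)t}$ with $1\le t\le q$ and $t\ne a-b$. Put
$$(e,j,j')=\begin{cases}(b+1,\ a-b-1-t,\ t-1)&\text{if }t<a-b,\\ (a,\ q-t,\ t-1-a+b)&\text{if }t>a-b.\end{cases}$$
Let $j_m,j'_m$ be the base $p$ digits of $j,j'$, and set
$$i=\sum_m\min(p-1,\,j_m+j'_m)\,p^m,\qquad \mu=\tau^{e+i}|_{k^\times}.$$

**Theorem 1.** *Let $\Pi$ have depth zero. Let $F$, the central character and the embedding be arbitrary, with $p=2$ allowed. Then $\Pi(g)v_\mu$ is a test vector for $\chi$ for every $g\in GL_2(\mathcal O)$, and its period is a $\mathfrak P$-adic unit.*

In the remaining results $p$ is odd, the embedding is standard, and $\Pi$ has trivial central character and conductor $2n$. Then $\Pi$ is attached by compact induction to a character $\nu$ of
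$$C=K^\times/F^\times=\mathcal O_K^\times/\mathcal O^\times$$
with $c(\nu)=c(\nu^2)=n$ (see §3). Depth zero means $n=1$. Put $v^\circ=\Pi(\mathrm{diag}(\varpi^n,1))v^{\rm new}$, scaled to length one.

Let $c(\chi)\le n$, and put $c_1=c(\chi\nu)$ and $c_2=c(\chi\bar\nu)$, so that $\max(c_1,c_2)=n$. Since $\chi\nu(-1)=1$, we can choose characters $\lambda_1,\lambda_2$ of $\mathcal O_K^\times$ with
$$\lambda_1\lambda_2=\chi,\qquad\lambda_1/\lambda_2=\nu .$$
Define
$$J(\lambda)=\begin{cases}\sum_{x\in k}\lambda(x+\delta)&\text{if }c(\lambda)=1,\\ \sum_{x\in k}\lambda(1+\varpi^{c(\lambda)-1}x^2\delta)&\text{if }c(\lambda)\ge2.\end{cases}$$

**Theorem 2.** *No diagonal translate of $v^{\rm new}$ other than $v^\circ$ is a test vector for $\chi$. We have $P(v^\circ,\chi)=0$ unless*
$$\chi\nu(\delta)=(-1)^n\quad\text{and}\quad c_1\equiv c_2\pmod 2.\tag{1}$$
*If (1) holds and $c_1c_2>0$, then*
$$P(v^\circ,\chi)=\frac{q^{1-(c_1+c_2)/2}}{q^2-1}\,\bigl|J(\lambda_1)+J(\lambda_2)\bigr|^2 .\tag{2}$$
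*If (1) holds and $c_1c_2=0$, then $P(v^\circ,\chi)=q^{1-n/2}/(q-1)$.*

For $n\geq2$ the subcase $c(\chi)<n$ overlaps with [Hu]; the main new case there is $c(\chi)=n$.

Fix a non-trivial additive character $\psi$ of $k$. When $c_i\ge2$, define $\alpha_i\in k^\times$ by $\lambda_i^2(1+\varpi^{c_i-1}s\delta)=\psi(\alpha_is)$.

**Theorem 3.** *Assume (1) and $c_1c_2>0$.*

*(a) If $c_1,c_2\ge2$, then $v^\circ$ is a test vector if and only if $\alpha_1\alpha_2$ is a square.*

*(b) If $\min(c_1,c_2)=1<n$ and $f$ is odd, then $v^\circ$ is a test vector.*

*(c) If $n=1$ and $\chi=1$, then $v^\circ$ is a test vector.*

*(d) Let $n=1$ and $q=p$, and let $N,M$ be the orders of $\nu,\chi$. Then $v^\circ$ fails to be a test vector exactly in the cases below. In the last two rows (1) forces $p\equiv1\pmod 4$, and we write $p=A^2+B^2$ with $A$ odd.*

| $(N,M)$ | further condition | least $p$ |
|---|---|---|
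| $(N,2)$ | $p\equiv3\pmod4$ | 3 |
| $(6,4)$ | none | 11 |
| $(10,5)$ | $\chi=\nu^{\pm2}$ and $5$ divides $B$ | 109 |
| $(10,3)$ or $(6,5)$ | $5$ divides $A$ | 29 |

For $F=\mathbb Q_p$, Theorems 2 and 3 decide in every depth whether a diagonal translate of the newvector is a test vector. In depth zero they show that Vatsal's Type 2 hypothesis can be dropped outside the table.

**Corollary 4** (the conjecture of [AJ, §1]). *Let $p$ and $f$ be odd. Let $\pi$ be an irreducible representation of $PGL_2(k)$ having a fixed line for the diagonal torus and a fixed line for $k_K^\times$. These lines are orthogonal if and only if $\delta$ acts on the first by $-1$.*

For $n=1$ and $b\in k$, put $u_b=\begin{pmatrix}1&0\\ b&1\end{pmatrix}$ and $v^{(b)}=\rho(u_b)v^\circ$.

**Theorem 5.** *Let $\gamma\in k_K^\times$ generate $k_K^\times/k^\times$, scaled so that $\mathrm N\gamma=\xi$, and let $b=\mathrm{Tr}(\gamma)/2$. Then $v^{(b)}$ is a test vector for both characters $\chi$ with $\chi^2=1$, in every supercuspidal representation of $PGL_2(F)$ of conductor two. Conversely, every $b$ with this property arises in this way.*

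This settles the conductor two non-vanishing problem described in [A1, §1], including $q=p$. It does not prove the stronger statement asked for there, which includes principal series and $p$-adic units.

## 2. Proof of Theorem 1

We reduce modulo $p$ as in [V], and express the period as a trace as in [AJ]. The choice of $i$ is suggested by Doty's description of symmetric powers by carry patterns [D].

The embedding is arbitrary, so we may take $g=1$. Consider the $\bar k$-representation
$$W=\bigl({\det}^{b+1}\otimes\mathrm{Sym}^{a-b-2}\bigr)\oplus\bigl({\det}^{a}\otimes\mathrm{Sym}^{q-1-a+b}\bigr),\qquad \mathrm{Sym}^{-1}=0.$$
Let $X,Y$ be the standard basis of $\bar k^2$. Let $U,V$ be eigenvectors on which $z\in k_K^\times$ acts by $z,z^q$. These four vectors span four distinct lines.

In a summand $\det^e\otimes\mathrm{Sym}^d$, the element $\mathrm{diag}(x,1)$ acts on $X^hY^{d-h}$ by $x^{e+h}$. Over both summands, $e+h$ runs through $b+1,\dots,b+q-1$. The element $z$ acts on $U^jV^{j'}$ by $z^{(q+1)e+j+qj'}$. For the triple attached to $t$, this exponent is $a+qb+(q-1)t$.

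So $W$ has the same weights as $\rho$ on both tori. Traces modulo $\mathfrak P$ depend only on semisimple parts, so the character of $\rho$ reduces to the trace on $W$.

The period is $\mathrm{tr}(e_\chi e_\mu\mid\rho)$, where $e_\chi,e_\mu$ are the idempotents of the two characters. They are $\mathfrak P$-integral and have rank one on $W$. Put $i'=j+j'-i$, and write $[R:S]$ for the coefficient of the monomial $S$ in $R$. Then
$$P(v_\mu,\chi)\equiv[X^iY^{i'}:U^jV^{j'}]\cdot[U^jV^{j'}:X^iY^{i'}]\pmod{\mathfrak P}.$$

**Reduction to one digit.** The digits satisfy $i_m+i'_m=j_m+j'_m$. Expand $X^iY^{i'}=\prod_m(X^{i_m}Y^{i'_m})^{p^m}$ in $U,V$. Each term is a multiple of $\prod_m(U^{s_m}V^{s'_m})^{p^m}$ with $s_m+s'_m=j_m+j'_m$.

If this monomial is $U^jV^{j'}$, then $s_0\equiv j_0$ and $s'_0\equiv j'_0\pmod p$. Hence $s_0\ge j_0$ and $s'_0\ge j'_0$, and both must be equalities. By induction,
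$$[X^iY^{i'}:U^jV^{j'}]=\prod_m[X^{i_m}Y^{i'_m}:U^{j_m}V^{j'_m}]^{p^m}.$$
The other coefficient factors in the same way. We may therefore assume $i,i',j,j'\le p-1$, with $i'=0$ or $i=p-1$.

**One digit.** Write $X=\alpha U+\beta V$ and $Y=cV+c'X$, so that $\alpha\beta c\ne0$. The ideal $(U^p,V^p)$ contains $X^p$. In both cases, therefore, $X^iY^{i'}\equiv c^{i'}X^iV^{i'}$ modulo this ideal. Also $j\le i\leq p-1$. Hence
$$[X^iY^{i'}:U^jV^{j'}]=c^{i'}\binom ij\alpha^j\beta^{i-j}\ne0 .$$
Evaluating $\partial_X^i\partial_Y^{i'}(U^jV^{j'})$ in the two coordinate systems gives
$$i!\,i'!\,[U^jV^{j'}:X^iY^{i'}]=j!\,j'!\,[\partial_X^i\partial_Y^{i'}:\partial_U^j\partial_V^{j'}].$$
The vectors $\partial_X,\partial_Y,\partial_U,\partial_V$ also span four distinct lines, so the right side is non-zero by the same argument. ∎

## 3. Preliminaries for odd $p$

From now on we use the hypotheses of Theorem 2. Let $\eta$ be the quadratic character of $k^\times$, with $\eta(0)=0$. Put $\tilde\eta=\eta\circ\mathrm N$ and $G=\sum_{x\in k}\psi(x^2)$. Let $T=k_K^\times/k^\times$. It is cyclic of order $q+1$, its element of order two is $\delta$, and its quadratic character is $\tilde\eta$. Write $J_i=J(\lambda_i)$.

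### The type

We use the standard construction of supercuspidals [BH, §§6.4, 19, 20]. Since $p$ is odd and the central character is trivial, $\Pi$ is twist-minimal. It is compactly induced from an irreducible representation $\rho$ of $F^\times GL_2(\mathcal O)$ that is trivial on $1+\mathfrak p^nM_2(\mathcal O)$. Let $\Theta$ be the character of $\rho$.

For $n=1$ and $g\in GL_2(k)$, the character table reads
$$\Theta(g)=q\,\mathbf 1_{g\text{ scalar}}-\sum_{\substack{w\in k_K^\times\\ \mathrm{Tr}\,w=\mathrm{tr}\,g,\ \mathrm Nw=\det g}}\nu(w).\tag{3}$$

For $n\ge2$, $\rho$ is induced from a representation $\Lambda$ of $H=K^\times(1+\mathfrak p^{\lfloor n/2\rfloor}M_2(\mathcal O))$. It satisfies $\mathrm{tr}\,\Lambda(w)=(-1)^n\nu(w)$ for $w\in\mathcal O_K^\times$ with reduction outside $k$ [BH, §§19.3–19.4]. An element of $GL_2(\mathcal O)$ conjugating such a $w$ into $H$ normalises $\mathcal O_K$ modulo $\mathfrak p^{\lfloor n/2\rfloor}$. So exactly two cosets contribute to the induced character. For $g\in GL_2(\mathcal O)$ with non-scalar reduction we get
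$$\Theta(g)=\begin{cases}(-1)^n(\nu(w)+\nu(w^\sigma))&\text{if $g$ is elliptic mod $\mathfrak p$, with eigenvalues }w,w^\sigma,\\ 0&\text{otherwise.}\end{cases}\tag{4}$$

### The newvector

Let $E$ be the average of $\rho(\mathrm{diag}(a,1))$ over $a\in\mathcal O^\times$. By (3) and (4), $\Theta(\mathrm{diag}(a,1)\delta)$ is $2(-1)^n\nu(\delta)$ for square $a$ and $0$ otherwise. Thus
$$\mathrm{tr}(E\rho(\delta))=\varepsilon:=(-1)^n\nu(\delta),$$
and in particular $E\ne0$.

The image of $E$ is fixed by the matrices in $GL_2(\mathcal O)$ that are diagonal mod $\mathfrak p^n$. They form the conjugate of $\Gamma_0(\mathfrak p^{2n})$ by $\mathrm{diag}(\varpi^n,1)$. By uniqueness of the newvector [C], the image is $\mathbb Cv^\circ$. Hence
$$\Phi(g):=\langle\rho(g)v^\circ,v^\circ\rangle=\int_{\mathcal O^\times}\Theta(\mathrm{diag}(a,1)g)\,d^\times a,\tag{5}$$
where the measure has total volume one.

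Since $\delta$ normalises the diagonal torus, $\rho(\delta)v^\circ=\varepsilon v^\circ$. So the first condition in (1) is necessary. Conjugation by $\mathrm{diag}(-1,1)$ gives $\Phi(t^{-1})=\Phi(t)$ on $C$, so $P(v^\circ,\chi)=P(v^\circ,\bar\chi)$.

Now let $m\ne0$ and $d=\mathrm{diag}(\varpi^m,1)$. As $s$ runs over $\mathfrak p^{n+|m|-1}$, the matrix $d^{-1}(1+s\delta)d$ runs modulo $\mathfrak p^n$ over the upper or lower unipotent matrices with entry in $\mathfrak p^{n-1}$. The average of $v^\circ$ over these is fixed by a conjugate of $\Gamma_0(\mathfrak p^{2n-1})$, so it is zero. As $\chi(1+s\delta)=1$ for such $s$, we get $P(\Pi(d)v^\circ,\chi)=0$. This proves the first sentence of Theorem 2.

### The sums $J$

If $c_i\ge2$, then
$$J_i=\eta(2\alpha_i)G.\tag{6}$$

If $c_i=1$ and $\chi\nu(\delta)=-1$, then $\lambda_i^2$ is trivial on $k^\times$ and $\lambda_i(\xi)=-1$. Hence $\lambda_i|_{k^\times}=\eta$.

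Let $\lambda$ be any character of $k_K^\times$ restricting to $\eta$. The function $f_\lambda(x+y\delta)=\lambda(x+y\delta)\eta(y)$ is well defined on $T$, and $J(\lambda)=\sum_Tf_\lambda$. Up to a root of unity this is a classical Eisenstein sum [BEW]. It satisfies
$$|J(\lambda)|^2=q,\qquad J(\lambda^q)=\eta(-1)J(\lambda),\qquad J(\lambda\tilde\eta)=\eta(-1)\overline{J(\lambda)}.\tag{7}$$
Indeed, the Gauss sum $\sum\lambda(x+y\delta)\psi(y)$ over $k_K^\times$ equals $GJ(\lambda)$ and has absolute value $q$. The second identity follows from $x\mapsto-x$. The third follows from the second, since $\lambda^{q+1}=\tilde\eta$.

## 4. Theorem 2 in depth zero

We compute $R_b(\chi)=(q^2-1)P(v^{(b)},\chi)$ for every $b\in k$. By (5),
$$R_b(\chi)=\sum_{t\in T}\bar\chi(t)\sum_{h\in k^\times}\Theta\bigl(\mathrm{diag}(h,1)u_b^{-1}tu_b\bigr).\tag{8}$$
For $t=x+y\delta$, the diagonal entries of $u_b^{-1}tu_b$ are $x\pm by$. Only $(t,h)=(1,1)$ gives a scalar matrix. By (3),
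$$R_b(\chi)=q-\sum_{t,w\in T}\bar\chi(t)\nu(w)\,m(t,w),$$
where $m(t,w)$ counts the pairs $(h_1,h_2)\in(k^\times)^2$ with
$$h_1(x+by)+h_2(x-by)=\mathrm{Tr}\,w,\qquad h_1h_2\,\mathrm Nt=\mathrm Nw.$$

Put $D=(\mathrm{Tr}\,w)^2-4(x^2-b^2y^2)\mathrm Nw/\mathrm Nt$. There are three cases.

- If neither of $x\pm by$ vanishes, then $m=1+\eta(D)$.
- If exactly one vanishes, then $m=\eta(D)$.
- If both vanish, then $b=0$, $t=\delta$, and $m=(q-1)\mathbf 1_{w=\delta}=\eta(D)-1+q\mathbf 1_{w=\delta}$.

Terms independent of $w$ sum to zero against $\nu$. For $w=r+s\delta$ we have
$$\tfrac14D\,\mathrm Nt=\xi s^2x^2+(b^2\mathrm Nw-\xi r^2)y^2=:Q_w(t).$$
Therefore
$$R_b(\chi)=q-q\,\mathbf 1_{b=0}\,\chi\nu(\delta)-\sum_{t,w\in T}\bar\chi\tilde\eta(t)\,\nu(w)\,\eta(Q_w(t)).\tag{9}$$

Now take $b=0$ and $\chi\nu(\delta)=-1$. The latter forces $c_1=c_2=1$. We have $Q_w(t)=\xi(sx-ry)(sx+ry)$, and the two brackets are the $\delta$-coordinates of $wt^\sigma$ and $wt$. Also $\lambda_1(wt^\sigma)\bar\lambda_2(wt)=\nu(w)\bar\chi\tilde\eta(t)$. Hence
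$$R_0(\chi)=2q+\sum_{t,w\in T}f_{\lambda_1}(wt^\sigma)f_{\bar\lambda_2}(wt).$$
The map $(t,w)\mapsto(wt^\sigma,wt)$ is two-to-one onto the pairs in $T^2$ whose product is a square. Using (7),
$$R_0(\chi)=2q+\sum_{w_1,w_2\in T}\bigl(1+\tilde\eta(w_1w_2)\bigr)f_{\lambda_1}(w_1)f_{\bar\lambda_2}(w_2)=2q+J_1\bar J_2+\bar J_1J_2 .$$
This is $|J_1+J_2|^2$, which proves (2) for $n=1$. ∎

## 5. Theorem 2 in positive depth

Let $n\ge2$. We use $p$-adic stationary phase.

For $s\in\mathcal O$ write $[s]=1+s\delta\in C$. On these elements the Haar measure of $C$ is $\frac q{q+1}ds$, where $\mathrm{vol}(\mathcal O)=1$. Their complement in $C$ is $\delta[\mathfrak p]$. For $s'\equiv s\pmod{\mathfrak p}$ we have $[s']/[s]=[(s'-s)/(1-\xi ss')]$. So every character $\phi$ of $C$ satisfies
$$\int_{s+\mathfrak p^m}\phi([s'])\,ds'=0\qquad(1\le m<c(\phi)).\tag{10}$$
Define $\alpha\in k^\times$ and $\beta\in k$ by $\nu([\varpi^{n-1}s])=\psi(\alpha s)$ and $\chi([\varpi^{n-1}s])=\psi(\beta s)$.

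**Lemma.** *If $s\in\mathfrak p^{n-1}$, then*
$$\Phi([s])=\frac1{q-1}\sum_{z\in k^\times}\nu\bigl([s(z+z^{-1})/2]\bigr).$$
*If $s=\varpi^js_0$ with $s_0$ a unit and $0\le j\le n-2$, then*
$$\Phi([s])=\frac{q}{q-1}\Bigl(\nu([s])I(s)+\overline{\nu([s])I(s)}\Bigr),\qquad I(s)=\begin{cases}q^{(j-n)/2}&n-j\text{ even},\\ q^{(j-n-1)/2}\eta(2\alpha s_0)G&n-j\text{ odd}.\end{cases}$$

*Proof.* We have $\Phi([s])=\varepsilon\Phi(\xi s+\delta)$. The matrix $\mathrm{diag}(a,1)(\xi s+\delta)$ has non-scalar reduction. That reduction is elliptic exactly when
$$z^2=a+\xi s^2(a-1)^2/4$$
has solutions $z\in\mathcal O^\times$. The eigenvalues are then $z\delta(1+sY\delta)$ for the two solutions $z$, where $Y=(a+1)/(2z)$. By (4) and (5),
$$\Phi([s])=\frac q{q-1}\int_{\mathcal O^\times}\sum_z\nu([sY])\,da .$$
For $s\in\mathfrak p^{n-1}$ we have $z^2\equiv a\pmod{\mathfrak p}$, and the first formula follows.

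Let $j\le n-2$. On each residue disc of $a$ where solutions exist, each branch of $Y$ is a power series with integral coefficients, and
$$\frac{dY}{da}=\frac{(a-1)(1-\xi s^2)}{4z^3}.$$
If $a\not\equiv1\pmod{\mathfrak p}$, this is a unit. Then $sY$ runs uniformly over a coset of $\mathfrak p^{j+1}$, and the disc contributes zero by (10).

On the disc $a\equiv1$, take the branch $z\equiv1$. There
$$Y-1=\tfrac18(1-\xi s^2)(a-1)^2(1+O(a-1)).$$
Hence $[sY]=[s][2su^2]$ with $u=\frac{a-1}4(1+O(a-1))$, and $a\mapsto u$ is a measure-preserving bijection $1+\mathfrak p\to\mathfrak p$. This branch contributes $\nu([s])\int_{\mathfrak p}\nu([2su^2])\,du$. The other branch contributes the complex conjugate.

If $2\,\mathrm{val}(u)\le n-j-2$, the integral over $u(1+\mathfrak p)$ vanishes by (10). What remains is the integral over $\mathfrak p^{\lfloor(n-j)/2\rfloor}$. For $n-j$ even its integrand is $1$, and for $n-j$ odd it is a quadratic Gauss sum. In both cases it equals $I(s)$. ∎

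Assume $\chi(\delta)=\varepsilon$, which is the first condition in (1). Replacing $\chi$ by $\bar\chi$ replaces $(\lambda_1,\lambda_2)$ by $(\bar\lambda_2,\bar\lambda_1)$ and changes neither side of (2). So we may assume $c_1=n$. Put $\phi=\chi\bar\nu$ and $c=c_2$, and note that $\phi(\delta)=(-1)^n$.

The function $\chi\Phi$ is invariant under $\delta$, so
$$P(v^\circ,\chi)=\frac q{q+1}\Bigl(\int_{\mathcal O^\times}+\,2\int_{\mathfrak p}\Bigr)\chi\Phi([s])\,ds.$$
Insert the Lemma. On the shell $\mathrm{val}(s)=j\le n-2$, the function $I$ is constant on cosets of $\mathfrak p^{j+1}$, so the term containing $\chi\nu$ vanishes by (10). The integral over $\mathfrak p^{n-1}$ is $q^{1-n}/(q-1)$ times the number of $z\in k^\times$ with $\alpha(z+z^{-1})=-2\beta$. That number is $1+\eta(\beta^2-\alpha^2)$.

Thus $S:=(q^2-1)q^{n-2}P(v^\circ,\chi)$ is given by
$$S=2+2\eta(\beta^2-\alpha^2)+S_0+2\sum_{j=1}^{n-2}S_j,\qquad S_j=q^n\int_{\mathrm{val}(s)=j}\phi([s])\overline{I(s)}\,ds.\tag{11}$$
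By (10), $S_j=0$ for $j\le c-2$. For $j\ge c$ the character $\phi$ is trivial on the shell. In that range $S_j=q^{(n-j)/2}-q^{(n-j)/2-1}$ if $n-j$ is even, and $S_j=0$ if $n-j$ is odd.

**Case $c=n$.** All $S_j$ vanish and $\beta^2-\alpha^2=\alpha_1\alpha_2$. By (6), $S=q^{-1}|J_1+J_2|^2$, which is (2).

In the other cases $\beta=\alpha$ and $\alpha_1=2\alpha$.

**Case $c=0$.** Here $n$ is even, because $\phi(\delta)=1$. The sum (11) telescopes to $q^{n/2-1}(q+1)$, which gives the stated value.

**Case $1\le c<n$.** The constant $2$ and the terms with $j\ge c$ telescope to $2q^{\lfloor(n-c)/2\rfloor}$. It remains to find the contribution of $j=c-1$.

Suppose $n-c$ is odd. The integral of $\phi$ over this shell is $-q^{-c}$ if $c\ge2$. It is $-(1+\phi(\delta))/q=-2/q$ if $c=1$. Either way the contribution to (11) is $-2q^{(n-c-1)/2}$, so $S=0$. This proves that the second condition in (1) is necessary.

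Suppose $n-c$ is even. On this shell $\overline{I(s)}=q^{(c-n-2)/2}\eta(2s_0)\bar J_1$. If $c\ge2$, then $S_{c-1}=q^{(n-c)/2-1}\bar J_1J_2$, which is real. If $c=1$, we use $\eta(-1)\bar J_1=J_1$ and
$$\sum_{s\in k}\phi([s])\eta(2s)=\sum_{t\in T}f_{\lambda_2}(t^2)=J(\lambda_2)+J(\lambda_2\tilde\eta)=J_2+\eta(-1)\bar J_2.$$
Either way the contribution to (11) is $q^{(n-c)/2-1}(\bar J_1J_2+J_1\bar J_2)$. Hence $S=q^{(n-c)/2-1}|J_1+J_2|^2$, which is (2). ∎

## 6. Proof of Theorem 3 and Corollary 4

By (2), we must decide when $J_1=-J_2$. Part (a) is immediate from (6).

**(b)** One sum lies in $\mathbb Q(\zeta_{q^2-1})$, where $p$ is unramified, so it has integral $p$-adic valuation. The other is $\pm G$, of valuation $f/2\notin\mathbb Z$.

**(c)** Here $J_2=\bar J_1$, so vanishing would give $J_1^2=-q$. For odd $f$ this is impossible, as in (b).

For even $f$ we have $q\equiv1\pmod4$, so the subgroup $T'$ of squares in $T$ has odd order. Write $\lambda_1=\theta\kappa$, where $\theta^2=\tilde\eta$ and $\kappa$ is a character of $T$ of odd order. Since $\nu^2\ne1$, $\kappa$ is non-trivial on $T'$. By (7),
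$$\tfrac12(J_1+\bar J_1)=\sum_{x:\ \tilde\eta(x+\delta)=1}\lambda_1(x+\delta).$$
In this sum $\theta=\pm1$, and the class of $x+\delta$ runs over $T'\setminus\{1\}$. So the sum is congruent modulo $2$ to $\sum_{T'\setminus\{1\}}\kappa=-1$, and it is non-zero.

**(d)** Put $r=J_1/J_2$. We first find when $r$ is a root of unity, and then evaluate it.

*Step 1: valuations.* Let $\gamma$ generate $k_K^\times$, with $\tau(\gamma)=e^{2\pi i/(p^2-1)}$. The characters restricting to $\eta$ are $\lambda=\tau^{(2h+1)(p-1)/2}$ with $0\le h\le p$. We have $\mathrm{Im}\,\lambda(\gamma)>0$ exactly when $h\le(p-1)/2$. In that case
$$J(\lambda)\equiv\sum_{x\in\mathbb F_p}(x+\delta)^{(p-1)/2-h}(x-\delta)^h=0\pmod{\mathfrak P},$$
because the polynomial has degree less than $p-1$. Now $J(\lambda)J(\bar\lambda)=p$ and valuations are integral. So $J(\lambda)$ has valuation $1$ or $0$ according as $\mathrm{Im}\,\lambda(\gamma)$ is positive or negative. This is a case of Stickelberger's theorem.

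The number $r$ is a unit away from $p$, and all its conjugates have absolute value one. Apply the valuation rule to every Galois conjugate of $(\lambda_1,\lambda_2)$. By Kronecker's theorem, $r$ is a root of unity if and only if the algebraic integer
$$\Delta=4\,\mathrm{Im}\,\lambda_1(\gamma)\,\mathrm{Im}\,\lambda_2(\gamma)=\nu(\gamma)+\bar\nu(\gamma)-\chi(\gamma)-\bar\chi(\gamma)$$
is totally positive.

*Step 2: total positivity.* This is the condition behind Schwarz's list of finite triangle groups, but we check it directly. Recall that $N\ge3$.

- It fails for $M=1$ and holds for $M=2$.
- For $M=3$ it says that no integer prime to $N$ lies in $[N/3,N/2]$. This is true for $N=4,6,10$. Otherwise $(N-1)/2$, $N/2-1$ or $N/2-2$ is such an integer, according as $N$ is odd, $0$ mod $4$, or $2$ mod $4$.
- For $N=6$ it says $2\le M\le5$.
- Let $M\ge4$ and $N\ne6$. The mean of the conjugates of $\Delta$ is $2\,\text{Möb}(N)/\varphi(N)-2\,\text{Möb}(M)/\varphi(M)$, in terms of the Möbius and Euler functions. This is at most $1$, with equality only for $(N,M)=(10,5)$. By the AM–GM inequality, a totally positive algebraic integer of mean at most $1$ equals $1$. For $(10,5)$, we have $\Delta=1$ exactly when $\chi=\nu^{\pm2}$.

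So $r$ is a root of unity exactly for $M=2$ and for
$$(N,M)=(4,3),\ (6,4),\ (6,3),\ (10,3),\ (6,5),\quad\text{and }(10,5)\text{ with }\chi=\nu^{\pm2}.$$

*Step 3: the value of $r$.* In these cases $r^{2(p+1)}=1$, since $r\in\mathbb Q(\zeta_{2(p+1)})$. By (7), $r$ is fixed by $\zeta\mapsto\zeta^p$, so $r^{p-1}=1$. Hence $r^4=1$, and $r$ is determined by its residue at any prime above $\ell=3$ or $5$. Modulo such a prime, $J(\lambda)$ is unchanged when we remove the $\ell$-part of $\lambda$.

Note also that a character of $T$ is $-1$ at $\delta$ exactly when its order is divisible by the full power of $2$ in $p+1$. Let $\theta$ be the $2$-part of $\lambda_1$.

If $M=2$, then $\lambda_2=\lambda_1^p$, and $r=\eta(-1)$ by (7).

For $(4,3)$ and $(6,4)$, condition (1) forces $p\equiv11\pmod{24}$, and $\theta$ has order $8$. By (7), $J(\theta^3)=-J(\theta)$, so $J(\theta)=u\sqrt2+u'i$ with $u,u'\in\mathbb Z$. From $2u^2+u'^2=p\equiv2\pmod3$ we get $3\mid u'$. Thus $J(\theta)\equiv\overline{J(\theta)}\pmod3$. The $2$-part of $\lambda_2$ is $\bar\theta$ for $(4,3)$ and $\theta\tilde\eta$ for $(6,4)$. By (7), $r=1$ and $r=-1$ respectively.

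In the remaining cases (1) forces $p\equiv1\pmod4$. Then $\theta$ has order $4$, and the $2$-part of $\lambda_2$ is $\bar\theta$. In $J(\theta)$ the terms for $x$ and $-x$ are equal, and $\theta(\delta)=\pm i$. So $J(\theta)=B+Ai$ with $A$ odd, $B$ even and $p=A^2+B^2$.

- For $(6,3)$, $r\equiv(B+Ai)/(B-Ai)$ above $3$. Since $p\equiv2\pmod3$, we have $3\nmid AB$. So $r=\pm i$.
- For $(10,5)$, the same congruence holds above $5$. So $r=-1$ exactly when $5\mid B$.
- For $(10,3)$ and $(6,5)$, let $\lambda'$ be the prime-to-$5$ part of $\lambda_1$, which has order $12$. The case $(6,3)$, applied to the pair $(\lambda',\bar\theta)$, gives $J(\lambda')=\pm(A+Bi)$. The prime-to-$5$ part of $\lambda_2$ is $\lambda'\tilde\eta$ or $\bar\lambda'$. In both cases $r\equiv(A+Bi)/(A-Bi)$ above $5$. So $r=-1$ exactly when $5\mid A$.

This gives the table. ∎

**Proof of Corollary 4.** If $\delta$ acts by $-1$, the lines are clearly orthogonal. Suppose it acts by $+1$. The trivial representation is obvious, and cuspidal representations are covered by Theorem 3(c).

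The remaining $\pi$ are the generic constituents of $\mathrm{Ind}(\theta,\theta^{-1})$ with $\theta\ne1$, and the sign is $\theta(-1)$ [AJ, §3]. In the model of homogeneous functions on $k^2\setminus\{0\}$, the two fixed vectors are $\theta(xy)$ and $\theta(x^2-\xi y^2)$, with $\theta(0)=0$. If $\theta=\eta$ they lie in the generic constituent, since $\eta\circ\det$ is non-trivial on both tori.

As $\theta(-1)=1$, we can write $\theta=\kappa^2$. The inner product, which also appears in [AJ], is a non-zero multiple of
$$\sum_{x\in k^\times}\theta(x-\xi/x)=\sum_{u\in k}\theta(u)\eta(u^2+4\xi)=\sum_{s\in k}\bigl(\kappa(s)+\kappa\eta(s)\bigr)\eta(s+4\xi).$$
Up to roots of unity, the two terms are the Jacobi sums of $(\kappa,\eta)$ and $(\kappa\eta,\eta)$. Writing them as quotients of Gauss sums shows that their product is $\eta(-1)q$. If the terms cancelled, each would have valuation $f/2$. This is impossible in $\mathbb Q(\zeta_{q-1})$ for odd $f$. ∎

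## 7. Proof of Theorem 5

**The quadratic character.** Take $b\ne0$ and $\chi=\tilde\eta$ in (9). For a non-degenerate binary quadratic form $Q$, the sum of $\eta(Q)$ over $\mathbb P^1(k)$ is zero. The form $Q_w$ is degenerate in two cases:

- for $w=1$, where the sum is $q\,\eta(b^2-\xi)$;
- for $b^2\mathrm Nw=\xi r^2$, where the sum is $-q$.

In the second case $r\ne0$. Scaling to $r=b$ gives $\mathrm Nw=\xi$, that is, $\xi s^2=b^2-\xi$.

If $b^2-\xi$ is a square, there is no such $w$, and $R_b(\tilde\eta)=0$. Otherwise there are two, $\gamma=b+s\delta$ and $\gamma^\sigma$, and
$$R_b(\tilde\eta)=q\,|1+\nu(\gamma)|^2.\tag{12}$$

Let $\gamma$ and $b$ be as in the theorem. Then $b\neq0$, because $\delta$ does not generate $T$. The root of unity $\nu(\gamma)$ has the same order $N\ge3$ as $\nu$. So $R_b(\tilde\eta)\ne0$.

**The trivial character.** Let $a(t)$ be the inner sum in (8). It is a real algebraic integer equal to $(q-1)\langle\rho(t)v^{(b)},v^{(b)}\rangle$, so $a(t^{-1})=a(t)$. We have
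$$R_b(1)-R_b(\tilde\eta)=2\sum_{\tilde\eta(t)=-1}a(t).$$
This is divisible by $2$. If $4\mid q+1$ it is divisible by $4$, since then no non-square of $T$ is its own inverse.

Normalise a $2$-adic valuation by $\mathrm{val}(2)=1$. By (12), $R_b(\tilde\eta)$ has valuation $0$ if $N$ is not a power of $2$, and valuation $4/N$ if it is. This is less than $1$ unless $N=4$. When $N=4$ it equals $1$, and $4\mid q+1$. In every case $R_b(1)$ has the same valuation as $R_b(\tilde\eta)$, so it is non-zero.

**The converse.** First, $b=0$ fails. For $q\equiv1\pmod4$ we have $\tilde\eta(\delta)=-1$, so one of the two characters violates (1). For $q\equiv3\pmod4$, either $\tilde\eta$ violates (1), or $\lambda_2=\lambda_1^q$ and $J_2=-J_1$.

So $b\ne0$ and $b^2-\xi$ is a non-square. The element $\gamma$ in (12) is a non-square in $T$, so it generates a subgroup of odd index. If the index exceeded $1$, we could choose $\kappa\ne1$ of odd order with $\kappa(\gamma)=1$. Then $\nu=\tilde\eta\kappa$ would satisfy $\nu^2\ne1$ and $R_b(\tilde\eta)=0$. Hence $\gamma$ generates $T$. ∎
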